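\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tav}[1]{[\![ #1]\!]}

\begin{document}

\title[Back Action of a Cavity Probe on $N$ Qubits]{Back Action of a Cavity Probe on $N$ Qubits: an Entanglement Transition at Critical Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entanglement that a cavity probe generates among $N$ initially excited qubits. For any nonnegative bath correlation function, we write the quantum-state diffusion trajectory as an average of product states over one real diffusion, with an explicit error bound. For a resonant cavity with coupling $g$ and linewidth $\kappa$, we then prove that the back action changes sharply at $\kappa=4g\sqrt N$. If $r=\kappa/(4g\sqrt N)$ exceeds an absolute constant, the qubits are exactly separable for every $N$ and at all times. For any fixed $r>1$, their distance from the mixtures of identical product states is exponentially small in $N$ at all times. For any fixed $0<r<1$ and large $N$, this distance reaches order $N^{-1/2}$ at least, and the qubits become genuinely multipartite entangled. The absence of entanglement in Dicke superradiance, known so far in the Markov limit, therefore survives a finite memory time, and it fails when the probe is underdamped.
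\end{abstract}

\noindent{\it Keywords}: Quantum back action, Quantum-state diffusion, Superradiance, Separability

\section{Introduction}

An ensemble of qubits is commonly read out through an optical or microwave cavity. The cavity stores the emitted photons for a finite time before a detector absorbs them, and during this time it acts back on the qubits. Chen, Shi, Zeng and Yu \cite{source} described this scheme with the non-Markovian quantum-state diffusion (QSD) approach \cite{DGS}. They derived a QSD equation with two noises and worked out its $O$ operators for one and two qubits. Their simulations show that a detuned probe entangles two initially excited qubits, while direct coupling to the detector does not. This raises the question of when a probe entangles a large number of qubits.

For direct Markov coupling, which is Dicke superradiance, the answer is known. Wolfe and Yelin \cite{WY} certified separability for small $N$, and Rosario {\it et al.} \cite{Rosario} constructed decompositions into spin coherent states. Bassler \cite{Bassler} proved separability for all $N$ and all times, and named the lossy cavity as an open case. Bostan \cite{Bostan} gave a second proof, based on the diffusion equation of Narducci {\it et al.} \cite{Narducci}. Both proofs use a time-independent generator for the qubits alone, which is not available once the cavity is kept. Beyond the Markov limit, the $O$ operator of $N$ qubits is known \cite{Jing,CYY}, but it contains noise up to order $N-1$ and does not reveal whether the state is separable. Gonz\'alez and Rivas \cite{GR} solved the lossy cavity for two qubits and simulated up to $10^3$ qubits. They found numerically that reabsorption sets in below a linewidth proportional to $\sqrt N$, the scale that also appears in the mean-field pendulum picture of superradiance \cite{GH}. To our knowledge, no separability or entanglement theorem for large $N$ has been available at finite linewidth.

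In this paper we prove such a theorem for a resonant probe. We replace the $O$ operators by a single real diffusion, whose complexity does not grow with $N$. It yields a separable approximation to the state, accurate enough to be corrected to an exact separable decomposition when the damping is strong. For an underdamped probe we show that the collective spin swings through its ground state with a squeezed transverse quadrature, and that averaging over the random delay of the pulse cannot hide this squeezing. Several tools are borrowed. Stochastic averages over spin rotations were used in \cite{HC}, and the link between Dicke mixtures and moment problems is developed in \cite{Yu,Bassler}. We also adapt the classical limit of \cite{Hepp}, the commutator estimates of \cite{Morawetz,PV}, hypocoercive functionals \cite{Villani}, and the idea behind Hardy's uncertainty principle \cite{Hardy}.

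The paper is organized as follows. Section 2 recalls the QSD approach and derives the $N$-qubit trajectory. Section 3 states the main theorem and proves it, first for the overdamped and then for the underdamped probe. Section 4 concludes. Three supporting estimates are proved in the appendices.

\section{General Model and Quantum-State Diffusion Equations}
\subsection{Review of the QSD approach}

The qubits couple to the probe through $L=\sum_{i=1}^N\sigma_-^{(i)}$. The cavity and the detector together form one linear bosonic bath, initially in its vacuum. In the interaction picture ($\hbar=1$),
\begin{equation}
\partial_t\Psi=\left[Lb^\dagger(v_t)-L^\dagger b(v_t)\right]\Psi,\qquad \Psi(0)=|1\rangle^{\otimes N}|{\rm vac}\rangle . \label{schr}
\end{equation}
Here $b(v)$ annihilates a bath quantum in the mode $v$, and $\alpha(t-s)=\av{v_t,v_s}$ is the correlation function. Projection on Bargmann states gives the QSD equation \cite{DGS}
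\begin{equation}
\partial_t\psi_t(z^*)=\left[Lz_t^*-L^\dagger\int_0^t\dd s\,\alpha(t-s)\frac{\delta}{\delta z_s^*}\right]\psi_t(z^*).
\end{equation}

We assume that $\alpha$ is continuous and nonnegative. This covers the Ornstein--Uhlenbeck detector of \cite{source}, with correlation $(\gamma_d/2)e^{-\gamma_d|t|}$, when all parts are resonant and $\gamma_d\ge2$. In that case $\alpha(t)=g^2G(|t|)$ with $G''+\gamma_dG'+\gamma_dG/2=0$, $G(0)=1$ and $G'(0)=0$, so $G\ge0$.

As in \cite{source}, the discussion of back action concerns a Markov detector. With $\gamma=\kappa/2$, the qubits and the cavity then obey
\begin{equation}
\partial_t\rho=-i[H,\rho]+\gamma\left(2a\rho a^\dagger-\{a^\dagger a,\rho\}\right),\qquad H=ig(a^\dagger L-aL^\dagger). \label{master}
\end{equation}
By input--output theory \cite{GC}, this is (\ref{schr}) with
\begin{equation}
v_s(u)=g\sqrt{2\gamma}\,e^{-\gamma(u-s)}\mathbf 1_{u>s},\qquad \alpha(t)=g^2e^{-\gamma|t|}, \label{modes}
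\end{equation}
where $u$ is the time at which a photon reaches the detector.

Let $K$ count the de-excited qubits, and put $n=N-K$ and $M=n+a^\dagger a$. The number of detected photons is $j=N-M$. On the Dicke state with $K=k$, the operator $L^\dagger L$ has the eigenvalue
\begin{equation}
\Lambda_k=(k+1)(N-k),
\end{equation}
and we use this formula for all real $k$. The qubit state is a mixture of Dicke states, with populations $p_k(t)$. We denote by $\mathcal E(t)$ its trace distance from the mixtures of states $|\phi\rangle^{\otimes N}$. A state on the symmetric subspace is fully separable if $\mathcal E=0$, and genuinely multipartite entangled otherwise, because a symmetric vector that factorizes across one cut has the form $|\phi\rangle^{\otimes N}$ \cite{Ichikawa}.

\subsection{Trajectories of $N$ qubits in a cavity probe}

Fix $\zeta>0$ and $q\ge1$, and set $R_*=\zeta/(N+q+1)$. Let $B_t$ be a Brownian motion, and let $X_t$, with $X_0=0$, solve
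\begin{equation}
\begin{gathered}
\dd X_t=-(N-1)\bar R_t\,\dd t+\sqrt{2\bar R_t}\,\dd B_t,\\
R_t=\int_0^t\alpha(t-s)e^{X_t-X_s}\dd s,\qquad \bar R_t=\min(R_t,R_*).
\end{gathered}\label{sde}
\end{equation}
The coefficients are bounded continuous functionals of the path. Hence a weak solution exists \cite[Theorem IV.2.2]{IW}, and all its exponential moments are finite. Define
\begin{equation}
\begin{gathered}
W_t=e^{-N\int_0^t\bar R_u\dd u},\qquad \xi_t=\int_0^te^{X_t-X_s}v_s\,\dd s,\\
\Phi(\xi)=e^{Lb^\dagger(\xi)}\Psi(0),\qquad \tilde\Psi(t)=\E\left[W_t\Phi(\xi_t)\right].
\end{gathered}
\end{equation}
The QSD trajectory of $\tilde\Psi$ is an average of product states,
\begin{equation}
\tilde\psi_t(z^*)=\E\left[W_t\left(|1\rangle+\int_0^tz_s^*e^{X_t-X_s}\dd s\;|0\rangle\right)^{\otimes N}\right].
\end{equation}

\begin{proposition}\label{prop}
Assume that $q\ge(N+1)/4$, or that $\alpha$ is given by (\ref{modes}). Then
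\begin{equation}
\|\Psi(t)-\tilde\Psi(t)\|\le e^{N\zeta t\,\varrho(t)^q}-1,\qquad
\varrho(t)=\frac1{R_*}\int_0^t\alpha(u)e^{\zeta u}\dd u. \label{error}
\end{equation}
The same bound holds for $\mathcal E(t)$.
\end{proposition}

\noindent{\it Proof.} The component of $\Phi(\xi)$ with $K=k$ is homogeneous of degree $k$ in $\xi$. By It\^o's formula, $W_te^{kX_t}$ has the relative drift $[k^2-(N-1)k-N]\bar R_t=-\Lambda_k\bar R_t$. Moreover, $L^\dagger b(v_t)\Phi(\xi_t)=R_tL^\dagger L\,\Phi(\xi_t)$. Therefore
\begin{equation}
\partial_t\tilde\Psi=\left[Lb^\dagger(v_t)-L^\dagger b(v_t)\right]\tilde\Psi+L^\dagger L\;\E\left[W_t(R_t-\bar R_t)\Phi(\xi_t)\right]. \label{source}
\end{equation}

To bound the last term, fix emission times $s_1,\dots,s_k\in[0,t]$ with $k\le N$. Let $k(u)$ count those before $u$, and put $Z_u=W_u\exp\int_0^uk(u')\,\dd X_{u'}$. The coefficient of $\prod_ib^\dagger(v_{s_i})$ in $\tilde\Psi$ is $\E Z_t$. In the expectation in (\ref{source}) it is $\E[Z_t(R_t-\bar R_t)]$. Write $\av{\,\cdot\,}=\E[Z_u\,\cdot\,]/\E Z_u$ at time $u$. We claim that
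\begin{equation}
\av{R_t^q}^{1/q}\le R_*\varrho(t). \label{moment}
\end{equation}
We use $0\le\Lambda_k\le(N+1)^2/4$ and
\begin{equation}
\Lambda_k-\Lambda_{k+q}=q(2k+q+1-N)\le q(N+q+1).
\end{equation}

Suppose first that $q\ge(N+1)/4$. For $u\ge s$, the logarithmic derivative of $\E[Z_ue^{q(X_u-X_s)}]$ is at most $R_*\max(0,-\Lambda_{k(u)+q})$, and that of $\E Z_u$ is at least $-R_*\Lambda_{k(u)}$. The difference is at most $R_*q(N+q+1)=q\zeta$. Hence $\av{e^{q(X_t-X_s)}}^{1/q}\le e^{\zeta(t-s)}$, and Minkowski's inequality gives (\ref{moment}).

For the exponential kernel, It\^o's formula gives, with $k=k(u)$,
\begin{equation}
\begin{split}
\partial_u\av{R^q}={}&qg^2\av{R^{q-1}}-q\gamma\av{R^q}+(\Lambda_k-\Lambda_{k+q})\av{\bar RR^q}\\
&-\Lambda_k\left(\av{\bar RR^q}-\av{\bar R}\av{R^q}\right).
\end{split}
\end{equation}
The last bracket is nonnegative, since $\bar R$ and $R^q$ both increase with $R$. Thus $y=\av{R^q}^{1/q}$ obeys $y'\le g^2-(\gamma-\zeta)y$ with $y(0)=0$. This gives (\ref{moment}) for every $q\ge1$.

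Since $R-\bar R\le R_*(R/R_*)^q$, we obtain $0\le\E[Z_t(R_t-\bar R_t)]\le R_*\varrho^q\,\E Z_t$ for all emission times. Because $\alpha\ge0$, the Fock norm is monotone in nonnegative coefficients. The last term of (\ref{source}) therefore has norm at most $\frac14(N+1)^2R_*\varrho^q\|\tilde\Psi\|\le N\zeta\varrho^q\|\tilde\Psi\|$. Unitarity and Gr\"onwall's inequality give (\ref{error}).

Finally, let a prime denote an independent copy of the process. The Dicke populations of $\tilde\Psi$ are
\begin{equation}
\tilde p_k=\binom Nk k!\;\E\left[W_tW_t'\,Y^k\right],\qquad Y=\av{\xi_t',\xi_t}\ge0. \label{form}
\end{equation}
The unnormalized product state $(|1\rangle+\sqrt x\,e^{i\varphi}|0\rangle)^{\otimes N}$, averaged over $\varphi$, has the populations $\binom Nkx^k$. Since $k!=\int_0^\infty x^ke^{-x}\dd x$, equation (\ref{form}) describes a positive mixture of such states. The trace distance between $\Psi$ and the normalized $\tilde\Psi$ is at most $\|\Psi-\tilde\Psi\|$, which proves the last claim. $\square$

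\section{Back Action on $N$-Qubit Systems}

From now on the dynamics is (\ref{master}), the qubits start in $|1\rangle^{\otimes N}$, and the cavity starts empty. The relevant parameter is
\begin{equation}
r=\frac{\kappa}{4g\sqrt N}=\frac{\gamma}{2g\sqrt N}.
\end{equation}

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] There is an absolute constant $r_0$ such that $\mathcal E(t)=0$ for all $r\ge r_0$, all $N$ and all $t\ge0$.
\item[(b)] For each $r>1$ there is $c>0$ such that $\sup_t\mathcal E(t)\le e^{-cN}$ for all large $N$.
\item[(c)] For each $0<r<1$ there is $c>0$ such that $\sup_t\mathcal E(t)\ge cN^{-1/2}$ for all large $N$.
\end{enumerate}
\end{theorem}

The Markov result of \cite{Bassler,Bostan} is the limit $r\to\infty$ of part (a). Below, $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Back action of an overdamped probe}

Put $\varepsilon=g^2N/\gamma^2=1/(4r^2)$ and $\lambda=\varepsilon\gamma$, and take $N\ge2$. With $\zeta=\gamma/2$, equation (\ref{error}) reads
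\begin{equation}
\varrho(t)=\frac{N+q+1}{r^2N}\left(1-e^{-\gamma t/2}\right). \label{rho}
\end{equation}
We need two decay estimates, proved in Appendix A. In the second one, the unnormalized state with no detected photon is written as $x_0(t)[e_0+u(t)]$, where $e_l$ is the state with $l$ cavity photons and $u\perp e_0$. Thus $p_0=x_0^2$.

\begin{lemma}\label{decay}
(i) Let $0<\beta\le\gamma/100$. Suppose that the system starts in a range of consecutive sectors $j$, in all of which $g^2\Lambda_j\ge\beta^2$. The probability that it is still in this range after a time $t$ is at most $18^Ne^{-1.7\beta^2t/\gamma}$.

(ii) Let $\varepsilon\le10^{-5}$ and $\vartheta=\min(1,\gamma t)$. For $0\le s\le t$ we have $|u(t)|\le1$ and
\[
p_0(t)\ge e^{-2.1\lambda(t-s)}p_0(s),\qquad u_1(t)^2\ge\varepsilon\vartheta^2/16,\qquad |u(t)-u(s)|\le e^{-\gamma s/2}.
\]
\end{lemma}

\noindent{\it Proof of Theorem \ref{main}(b).} Take $q=\frac12(r^2-1)N$. For large $N$, $\varrho$ is at most a constant smaller than one. By Proposition \ref{prop}, $\mathcal E(t)\le e^{-cN}$ for $\gamma t\le N^2$. For later times, apply Lemma \ref{decay}(i) to $0\le j\le N-1$ with $\beta=\min(g\sqrt N,\gamma/100)$. The qubits are then in their ground state with probability at least $1-e^{-N}$. $\square$

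\medskip
Exact separability rests on the factor $k!$ in (\ref{form}), which leaves room for small errors.

\begin{lemma}\label{margin}
Let $\tilde p_k$ have the form (\ref{form}), with any nonnegative weights and any $Y\ge0$. If $p_k=(1+\delta_k)\tilde p_k$ with $|\delta_k|\le44^{-N}$ for $0\le k\le N$, then the Dicke mixture with populations $p_k$ is fully separable.
\end{lemma}

\noindent{\it Proof.} Put $y_l=(N+l)/(2N)$ for $0\le l\le N$, and solve $\sum_lc_ly_l^k=\delta_k$ for $0\le k\le N$. Lagrange interpolation gives
\[
\sum_l|c_l|\le44^{-N}\sum_l\prod_{i\ne l}\frac{1+y_i}{|y_l-y_i|}\le44^{-N}\frac{(8N)^N}{N!}\le\frac12.
\]
Since $\frac12\le y_l\le1$, the function $e^{-x}+\sum_lc_ly_l^{-1}e^{-x/y_l}$ is nonnegative for $x\ge0$. Its moments are $k!(1+\delta_k)$. Using it in place of $e^{-x}$ after (\ref{form}) gives the decomposition. $\square$

\medskip
\noindent{\it Proof of Theorem \ref{main}(a).} All constants in this proof are absolute, and $\varepsilon$ is small. Set
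\begin{equation}
q=\frac N{16\varepsilon},\qquad T=\frac q{10\lambda}.
\end{equation}
Call a quantity {\it negligible} if its modulus is at most $(C/\varepsilon)^{CN}e^{-cN/\varepsilon}$. Such a quantity is below $44^{-N}$ for all $N$, once $\varepsilon$ is below an absolute constant.

{\it Times $t\le T$.} For $s\le t$, let $p_k^s(t)$ be the probability that $K=k$ at time $t$ and that no photon is detected before time $s$. In particular $p_k^0=p_k$. The projection on the second event maps $\Phi(\xi)$ to $\Phi(\xi\mathbf 1_{u>s})$. The modes (\ref{modes}) are nonnegative functions, so the corresponding approximation $\tilde p_k^s(t)$ again has the form (\ref{form}). By (\ref{rho}), $\varrho\le(8\varepsilon+\frac14)\vartheta\le\vartheta/e$, and Proposition \ref{prop} gives
\begin{equation}
|p_k^s-\tilde p_k^s|\le CN^2\varepsilon^{-2}e^{-q}\vartheta^q. \label{abs}
\end{equation}
By Lemma \ref{decay}(ii), $p_0^s=p_0\ge e^{-0.21q}$ and $p_1^s\ge p_0\varepsilon\vartheta^2/16$. The error (\ref{abs}) is a negligible fraction of both. Jensen's inequality in (\ref{form}), together with $N!/(N-k)!\ge(N/e)^k$, now gives
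\begin{equation}
\tilde p_k^s\ge\tilde p_0^s\left(\frac{\tilde p_1^s}{e\,\tilde p_0^s}\right)^k\ge p_0\,(c\varepsilon\vartheta^2)^N. \label{lower}
\end{equation}
Since $q\ge2N$, the quantity $p_k^s/\tilde p_k^s-1$ is negligible for every $k$ and $0<t\le T$. Lemma \ref{margin} with $s=0$ proves separability up to time $T$.

{\it Times $t>T$.} Put $s=t-T/2$, and write $p_k(t)=p_k^s(t)+\Delta_k$ with $\Delta_k\ge0$. The ratio $p_k^s(t)/p_0(s)$ is obtained by evolving the vector $e_0+u(s)$ under (\ref{master}) for a time $T/2$. By Lemma \ref{decay}(ii), it differs by at most $3e^{-\gamma T/4}$ from its value at $(s,t)=(T/2,T)$. That value is at least $e^{-0.21q}(c\varepsilon)^N$, by (\ref{lower}). Hence, up to a factor independent of $k$, $p_k^s(t)$ equals $\tilde p_k^{T/2}(T)$ with a negligible relative error. In particular,
\begin{equation}
p_k^s(t)\ge p_0(t)(c\varepsilon)^N. \label{lower2}
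\end{equation}

For $k\le N-2$, the term $\Delta_k$ requires a first detection at a time $s'<s$, followed by a stay in the sectors $1\le j\le N-2$ until time $t$. These sectors are absent for $N=2$, and otherwise $\Lambda_j\ge4N/3$ in them. The first detection has a probability density of at most $2\gamma Np_0(s')$. Lemma \ref{decay} gives
\begin{equation}
\Delta_k\le\int_0^s2\gamma Np_0(s')\,18^Ne^{-2.2\lambda(t-s')}\dd s'\le\frac{20N}\varepsilon\,18^Ne^{-\lambda T/20}\,p_0(t).
\end{equation}
This is a negligible fraction of (\ref{lower2}).

For the two remaining terms, Lemma \ref{decay}(i) with $\beta=g\sqrt N$ gives $\Delta_{N-1}\le18^Ne^{-1.7\lambda t}$ and $\Delta_N\ge\frac12$. Subtract from the state the phase-averaged product state with populations $\binom Nk\Delta_Nx^{N-k}$, where $x=\Delta_{N-1}/(N\Delta_N)\le1$. This removes $\Delta_{N-1}$ and $\Delta_N$ exactly. Each other population changes by at most
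\[
2^{N+1}\Delta_{N-1}^2\le C^Ne^{-1.3\lambda T}p_0(t),
\]
again a negligible fraction of (\ref{lower2}). What remains is separable by Lemma \ref{margin}, and so is the full state. $\square$

\subsection{Back action of an underdamped probe}

We choose units with $g\sqrt N=1$, so that $\gamma=2r\in(0,2)$. Constants may now depend on $\gamma$ and on the time window introduced below. Define
\begin{equation}
A=\frac a{\sqrt N},\quad S=\frac LN,\quad\eta=\frac nN,\quad m=\frac MN,\quad m_+=\frac{M+1}N,\quad h=\frac H{\sqrt N}.
\end{equation}
Let $\omega>0$ solve $\omega^2+\gamma\omega=1$. The pulse occurs near $t_N=\ln N/(2\omega)$, and $\av{\,\cdot\,}_\tau$ denotes the expectation at time $t_N+\tau$. The mean-field equations are
\begin{equation}
A'=S-\gamma A,\qquad S'=(2\eta-1)A,\qquad\eta'=-2\,{\rm Re}(\bar AS), \label{flow}
\end{equation}
on the compact set $\Omega=\{|S|^2=\eta(1-\eta),\ m=\eta+|A|^2\le1\}$. A product of the operators $A,A^\dagger,S,S^\dagger,\eta$ will be called a word. The next lemma is proved in Appendix B.

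\begin{lemma}\label{limit}
(i) Every moment of $h$ and of $1/m_+$ is bounded, uniformly in $N$ and for $\tau$ in compact sets.

(ii) Every sequence $N\to\infty$ has a subsequence along which, for all words $f$ and integers $q\ge0$,
\begin{equation}
\av{fh^{2q}}_\tau\to(2q-1)!!\int fV^q\,\dd\mu_\tau,\qquad0\le V\le m(1-m). \label{gauss}
\end{equation}
The limit does not depend on the order of the factors. The $\mu_\tau$ are probability measures on $\Omega$, transported by (\ref{flow}).

(iii) Up to a constant phase, almost every orbit has the form $A=\theta'/2$, $S=\frac12\sin\theta$, $\eta=\cos^2(\theta/2)$, with $\theta''+\gamma\theta'=\sin\theta$. Almost no orbit rests at $\eta=0$, and a set of orbits of positive measure passes through $\eta=0$ with $A\neq0$.
\end{lemma}

The inequality for $V$ is the origin of the entanglement. Near $\eta=0$ the qubits behave as an oscillator, and $H/\sqrt M=h/\sqrt m$ is a quadrature of this oscillator with vacuum variance one. By (\ref{gauss}), its variance is at most $1-m<1$. However, the qubits are found within a few excitations of their ground state with a probability of order $N^{-1/2}$ only, apart from the final relaxation. We must therefore control the populations at that order.

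Choose a smooth $w\ge0$ of compact support that is positive at the crossing times of a set of orbits of positive measure. Write $\tav X=\int w(\tau)\av X_\tau\dd\tau$. For $\sigma\ge\sigma_0$, a large absolute constant, introduce the following functions of $n$:
\begin{equation}
\begin{gathered}
F_n=\sqrt{n+\sigma},\qquad F''_n=F_{n+1}-2F_n+F_{n-1},\\
d_n=(n+1)(F_{n+2}-F_n)-n(F_n-F_{n-2}).
\end{gathered}
\end{equation}
Taylor expansion gives $d_n=[\sigma+O(1)](n+\sigma)^{-3/2}>0$, and $-F_n''$ is of order $(n+\sigma)^{-3/2}$. Put $D=(m-\eta)(1-\eta)d\ge0$. Appendix C proves the following lemma.

\begin{lemma}\label{comm}
(i) We have
\begin{equation}
(\partial_\tau^2+\gamma\partial_\tau)\av{F/\sqrt N}_\tau=\sqrt N\,\av{D+h|F''|h}_\tau+\av{\mathcal R}_\tau, \label{virial}
\end{equation}
where, for fixed $\sigma$, $\|\mathcal R+(1-\eta+A^\dagger A)\sqrt\eta\,\|\to0$.

(ii) For any smooth $w\ge0$ of compact support and integers $q,l\ge0$,
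\begin{equation}
\begin{split}
&\limsup_N\ \sup_{\sigma\ge\sigma_0}\sqrt N\,\tav{m_+^{-l}h^qDh^q}\\
&\qquad\le C(q+l+1)^2\sup_{\tau,q'}\,(2q'-1)!!\int m^{q'-l}(1-m)^{q'}\dd\mu_\tau .
\end{split}\label{smooth}
\end{equation}
Here $\tau\in{\rm supp}\,w$ and $\max(q-2,0)\le q'\le q$, and $C$ does not depend on $q$ or $l$.
\end{lemma}

\noindent{\it Proof of Theorem \ref{main}(c).} Suppose that $\sqrt N\sup_t\mathcal E(t)\to0$ along a sequence, and pass to the subsequence of Lemma \ref{limit}. We derive a contradiction in four steps.

{\it Step 1: the state near the ground state.} In the sector $M$, choose the phases of the states $|n,M\rangle$ so that $H$ is the real Jacobi matrix with
\begin{equation}
\langle n+1,M|H|n,M\rangle=\beta_n=\sqrt{(n+1)(M-n)(1-n/N)}. \label{jacobi}
\end{equation}
Let $E_{nn'}=\sum_M|n,M\rangle\langle n',M|$. We use (\ref{smooth}) with $q=0$ and $l=2$ for $M>2n$, and Lemma \ref{limit}(i) for $M\le2n$. This gives, for each fixed $n$ and $0<\delta\le1$,
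\begin{equation}
\limsup_N\sqrt N\,\tav{E_{nn}\mathbf 1_{m\le\delta}}\le C_n\delta. \label{small}
\end{equation}
Along a further subsequence, $\sqrt N\tav{E_{nn'}}$ thus converges to a positive semidefinite matrix $Q_{nn'}$. For $m\ge\delta$, the entries of $H/\sqrt M$ converge to those of the Jacobi matrix $J$ with $J_{n,n+1}=\sqrt{n+1}$.

Take $X=\chi(m)M^{-1/2}E_{nn'}$, with a smooth $\chi$ that vanishes for $m\le\delta/2$ and equals one for $m\ge\delta$. The dissipator maps a photon operator $\sum_lc_l|l+i\rangle\langle l|$ to one of the same form, with coefficients $O(l|c_l-c_{l-1}|+|c_l|+|c_{l-1}|)$ for fixed $i$. Hence $X$ and its image have norm $O(N^{-1/2})$, and both act only on the qubit levels $n$ and $n'$. These levels have time-integrated populations $O(N^{-1/2})$, by (\ref{small}) for a larger window. Integrating the equation of motion of $X$ against $w$ gives $\tav{[H,X]}=O(N^{-1})$. We multiply by $\sqrt N$, and let $N\to\infty$ and then $\delta\to0$. The result is $QJ=JQ$.

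The $n$th basis vector is $P_n(J)$ applied to the zeroth one, where $P_n={\rm He}_n/\sqrt{n!}$ is the normalized Hermite polynomial. Thus $Q$ defines a linear functional on polynomials that is nonnegative on squares. By Hamburger's theorem \cite{Schm}, there is a positive measure $\nu$ with
\begin{equation}
Q_{nn'}=\int P_n(p)P_{n'}(p)\,\dd\nu(p).
\end{equation}

{\it Step 2: $\nu\ne0$.} Take $\sigma=\sigma_0$. Along an orbit, $y=\sqrt\eta=|\cos(\theta/2)|$ satisfies
\[
y''+\gamma y'=-(1-\eta+|A|^2)\,y+\sum_i2|A(\tau_i)|\,\delta(\tau-\tau_i),
\]
where the $\tau_i$ are the times at which $\eta=0$. Integrate (\ref{virial}) against $w$, move the derivatives onto $w$, and let $N\to\infty$. We obtain
\begin{equation}
\lim_N\sqrt N\,\tav{D+h|F''|h}=\int\sum_i2|A(\tau_i)|\,w(\tau_i)\,\dd\mu_0>0. \label{flux}
\end{equation}

Both $D$ and $|F''|$ are at most $C(n+1)^{-3/2}$, and $D$ and $h$ vanish for $M=0$. The part $n>M/2$ of the left side is at most $C\sqrt N\tav{(M+1)^{-3/2}(1+h^2)}=O(N^{-1})$. For the rest, (\ref{smooth}) with $l=1$ and $q\in\{0,1\}$ gives
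\[
\sqrt N\,\tav{h^q\,\mathbf 1_{n\le\sigma,\ n\le M/2,\ M\ge1}\,h^q}\le C\sqrt\sigma
\]
for all $\sigma\ge\sigma_0$ and all large $N$. Summing over dyadic $\sigma$, we find that the levels $n>n_0$ contribute at most $C/n_0+o(1)$ to (\ref{flux}). If $\nu$ were zero, the levels $n\le n_0$ would contribute nothing in the limit, because $h$ couples neighbouring levels with entries at most $\sqrt{n+1}$. For large $n_0$ this contradicts (\ref{flux}).

{\it Step 3: $\int e^{p^2}\dd\nu<\infty$.} Let $\Theta(p)=\sum_nd_nP_n(p)^2$ with $\sigma=\sigma_0$. We apply (\ref{smooth}) with $l=q+1$, together with (\ref{small}) and Fatou's lemma. For every $i$ we have $(1-m)^{q'}\le C_im^{-i}(q'+1)^{-i}$, and all negative moments of $m$ are bounded. Hence
\begin{equation}
\int p^{2q}\Theta\,\dd\nu\le C\,(2q-1)!!\,(q+1)^{-4}\qquad\text{for all }q. \label{moments}
\end{equation}
Mehler's formula states that
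\begin{equation}
\sum_nP_n(p)^2s^n=(1-s^2)^{-1/2}\exp\frac{p^2s}{1+s},\qquad|s|<1. \label{mehler}
\end{equation}
For $s=1-1/(2+p^2)$, the right side is at least $e^{(p^2-1)/2}$, and $s^n\le C(1+p^2)^{3/2}d_n$. Thus $e^{p^2}\le C(1+p^2)^2e^{p^2/2}\Theta(p)$. Expanding $e^{p^2/2}$ and using (\ref{moments}), we get
\[
\int e^{p^2}\dd\nu\le C\sum_q\frac{(2q+3)!!}{2^qq!\,(q+1)^4}<\infty.
\]

{\it Step 4: the contradiction.} A mixture of states $|\phi\rangle^{\otimes N}$ has $n<N$ excited qubits with probability $\binom NnN^{-n}\int x^n\dd\varsigma_N$, for a positive measure $\varsigma_N$ on $[0,\infty)$. Here $x=N\eta/(1-\eta)$, with $\eta$ the excitation probability of $|\phi\rangle$. By our hypothesis, $n!\,Q_{nn}$ is a termwise limit of such moment sequences. Its Hankel and shifted Hankel matrices are therefore positive semidefinite. Stieltjes' theorem \cite{Schm} gives $n!\,Q_{nn}=\int x^n\dd\varsigma$ for a finite positive measure $\varsigma$ on $[0,\infty)$.

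Computing $\sum_nQ_{nn}s^n$ in two ways, we find
\[
\int e^{sx}\dd\varsigma(x)=(1-s^2)^{-1/2}\int\exp\frac{p^2s}{1+s}\,\dd\nu(p),\qquad|s|<1.
\]
By Step 3, both sides are analytic in the strip $|{\rm Re}\,s|<1$. For $s=iy$ this gives
\[
\int e^{iyx}\dd\varsigma(x)=\frac{I(y)}{\sqrt{1+y^2}},\qquad\lim_{y\to\pm\infty}I(y)=I_\infty=\int e^{p^2}\dd\nu,
\]
with $I$ bounded and $I_\infty>0$ by Step 2. Integrate over $y$ against $(1-iy/y_0)^{-2}$, with $y_0>0$. The left side gives zero, because $x\ge0$ and the contour closes in the upper half plane. The right side gives $2I_\infty\ln y_0+o(\ln y_0)$ as $y_0\to\infty$. This is a contradiction. $\square$

\section{Conclusion}

We have determined, for large $N$, where a resonant cavity probe begins to entangle an inverted qubit ensemble. The distance from the mixtures of identical product states is exponentially small above the critical linewidth $\kappa=4g\sqrt N$, and at least of order $N^{-1/2}$ below it. Once $\kappa/(g\sqrt N)$ exceeds an absolute constant, the state is exactly separable at all times. This scaling in $N$ is optimal, by Theorem \ref{main}(c). Proposition \ref{prop} also applies to structured detectors with a nonnegative correlation function.

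Some cases remain open. We have not optimized $r_0$, and we do not know whether the exponentially small bound for $1<r<r_0$ can be replaced by zero. The point $r=1$ is not covered. Neither is a detuned probe, such as the one simulated in \cite{source}, because its correlation function is complex.

\appendix
\section{Decay estimates}

Between detections, the amplitudes $x_l$ of $l$ cavity photons in the sector $j$ obey
\begin{equation}
x_l'=b_{l-1}x_{l-1}-b_lx_{l+1}-\gamma lx_l,\qquad b_l^2=g^2(l+1)\Lambda_{j+l}.
\end{equation}
The matrix is real, so real vectors suffice. Also $b_1\le2b_0$.

For Lemma \ref{decay}(i), put $\ell=\beta^2/\gamma$ and $G=|x|^2-4(\ell/b_0)x_0x_1$. Since $\beta\le b_0$ and $\beta\le\gamma/100$, we have $0.98|x|^2\le G\le1.02|x|^2$ and
\[
-\tfrac12G'\ge\gamma\sum_llx_l^2+2\ell(x_0^2-x_1^2)-2\beta|x_0x_1|-4\ell|x_0x_2|.
\]
We insert $2\beta|x_0x_1|\le\ell x_0^2/0.99+0.99\gamma x_1^2$ and $4\ell|x_0x_2|\le4\ell^2x_0^2/\gamma+\gamma x_2^2$. This gives $-G'\ge1.96\ell|x|^2\ge1.9\ell G$.

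Whatever the earlier history, the waiting time $t_j$ for the next detection therefore exceeds $t$ with probability at most $2e^{-1.9\ell t}$. Its conditional exponential moment satisfies $\E\,e^{1.7\ell t_j}\le18$. There are at most $N$ waiting times, and Markov's inequality proves the claim.

For Lemma \ref{decay}(ii), take $j=0$, so that $b_0=\sqrt\varepsilon\,\gamma$. Then
\[
x_0'=-b_0u_1x_0,\qquad u'=b_0e_1+\mathcal Gu+b_0u_1u,\qquad u(0)=0,
\]
where the matrix $\mathcal G$ satisfies $\av{u,\mathcal Gu}\le-\gamma|u|^2$. From $|u|'\le b_0-\gamma|u|+b_0|u|^2$ we get $|u|\le1.01\sqrt\varepsilon$. Hence $p_0'\ge-2.1\lambda p_0$. Next, $u_1'\ge b_0-\gamma u_1-b_1|u_2|\ge b_0/2-\gamma u_1$, so $u_1\ge\sqrt\varepsilon\,\vartheta/4$. Finally, two solutions in the ball $|u|\le1.01\sqrt\varepsilon$ approach each other at a rate of at least $\gamma-2.02\,b_0\sqrt\varepsilon\ge\gamma/2$. Applying this to $u$ and its time translate gives the last inequality.

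\section{The large-$N$ limit}

Let $\mathcal L^\dagger=i[H,\,\cdot\,]+\mathcal D^\dagger$ be the Heisenberg generator of (\ref{master}). Its dissipative part multiplies an operator linear in $a$ and $a^\dagger$ by $-\gamma$, annihilates qubit operators, and satisfies
\begin{equation}
\mathcal D^\dagger(X_1X_2)=\mathcal D^\dagger(X_1)X_2+X_1\mathcal D^\dagger(X_2)+2\gamma[a^\dagger,X_1][X_2,a]. \label{leibniz}
\end{equation}

{\it Growth of the pulse.} Write $\|X\|_\rho=\av{X^\dagger X}^{1/2}$. If $X$ commutes with $a$, then (\ref{leibniz}) gives $\partial_t\|X\|_\rho^2=2\,{\rm Re}\av{X^\dagger\mathcal L^\dagger X}$. We have
\[
\mathcal L^\dagger(a^iL^l)=-\gamma i\,a^iL^l+gi\,a^{i-1}L^{l+1}+gl\,a^{i+1}L^{l-1}(N-2K-l+1),
\]
where $i$ and $l$ are nonnegative integers. The last factor has modulus at most $N$ on the states that $L^{l-1}$ does not annihilate. Thus $x_{i,l}=\|a^i(gL)^l\|_\rho$ satisfies
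\[
x_{i,l}'\le-\gamma i\,x_{i,l}+i\,x_{i-1,l+1}+l\,x_{i+1,l-1}.
\]
For $i+l=q$, the functions $\sqrt{q!}\,\omega^ie^{q\omega t}$ solve these relations with equality and dominate the initial values. Hence $\av{(a^\dagger a)^q}\le C_qe^{2q\omega t}$. The number $j$ increases by one at the rate $2\gamma a^\dagger a$, so H\"older's inequality gives $\partial_t\av{(j+1)^q}^{1/q}\le C_qe^{2\omega t}$. Since $K=j+a^\dagger a$,
\begin{equation}
\av{K^q}\le C_qe^{2q\omega t}. \label{growth}
\end{equation}
For $\Xi=\omega a+gL$ we have $\mathcal L^\dagger\Xi=\omega\Xi-2aK/N$, and $\|\Xi\|_\rho=1$ at $t=0$. With $\|aK\|_\rho\le Ce^{3\omega t}$, this yields at time $t_N+\tau$
\begin{equation}
\|\omega A+S\|_\rho\ge e^{\omega\tau}(1-Ce^{2\omega\tau}). \label{nontrivial}
\end{equation}

{\it Proof of Lemma \ref{limit}(i).} The function $\varphi(M)=N^lM!/(M+l)!$ is comparable to $m_+^{-l}$, and $\varphi(M-1)-\varphi(M)=l\varphi(M)/M$. Put $M_0=\lceil N/2\rceil$ and $y=\av{\max(\varphi(M)-\varphi(M_0),0)}$. Since $a^\dagger a\le M$ and $\varphi(M_0)\le2^l$,
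\[
y'\le2\gamma l\left[y+2^l\,{\rm Prob}(M\le M_0)\right],\qquad y(0)=0.
\]
By (\ref{growth}), the probability is at most $C_qe^{2q\omega(t-t_N)}$. Choosing $q\omega>\gamma l$ bounds $y$ on compact sets of $\tau$.

Words are bounded uniformly in $N$, and their commutators are $O(N^{-1})$. The commutator of $h$ with a word is $N^{-1/2}$ times a bounded combination of words. Since $[a,h]=iS$, equation (\ref{leibniz}) gives
\begin{equation}
\mathcal L^\dagger h^{2q}=-2q\gamma h^{2q}+2\gamma\sum_{i_1+i_2+i_3=2q-2}h^{i_1}S^\dagger h^{i_2}Sh^{i_3}. \label{hq}
\end{equation}
After reordering, the sum has expectation at most $C_q(1+\av{h^{2q-2}})$. The initial moments of $h$ are bounded by (\ref{jacobi}). Induction on $q$ bounds $\av{h^{2q}}$ uniformly in $N$ and $t$.

{\it Proof of Lemma \ref{limit}(ii).} The functions $\av{fh^{2q}}_\tau$ and their derivatives are bounded, and reordering changes them by $O(N^{-1/2})$. A diagonal subsequence therefore converges locally uniformly in $\tau$. For $q=0$, the limit is a positive functional on commuting bounded variables that satisfy the relations defining $\Omega$. It is thus a probability measure $\mu_\tau$ on $\Omega$. For $q\ge1$, the Cauchy--Schwarz inequality shows that the limit is a measure $\mu^{(q)}_\tau$, of total variation bounded uniformly in $\tau$.

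Let $\dot f$ be the derivative of $f$ along (\ref{flow}). Equations (\ref{leibniz}) and (\ref{hq}) give
\[
\partial_\tau\int f\dd\mu^{(q)}_\tau=\int(\dot f-2q\gamma f)\dd\mu^{(q)}_\tau+2\gamma q(2q-1)\int f|S|^2\dd\mu^{(q-1)}_\tau.
\]
For $q=0$ this says that $\mu_\tau$ is transported by the flow. As this holds for all real $\tau$, almost every orbit stays in $\Omega$ for all past times. Solving along the orbits from $\tau=-\infty$ gives $\mu^{(q)}_\tau=(2q-1)!!\,V^q\mu_\tau$, with $V=\overline{\eta(1-\eta)}$. Here
\[
\overline f(\tau)=2\gamma\int_0^\infty e^{-2\gamma s}f(\tau-s)\,\dd s
\]
is an average over the past of the orbit. From $m'=-2\gamma(m-\eta)$ we get $m=\overline\eta$. Jensen's inequality then gives $V=m-\overline{\eta^2}\le m-m^2$.

{\it Proof of Lemma \ref{limit}(iii).} Along (\ref{flow}), ${\rm Im}(\bar AS)$ is proportional to $e^{-\gamma\tau}$, so it vanishes on orbits that are bounded in the past. After a constant phase rotation, $A$ and $S$ are real, which gives the pendulum equation. The rest point $\eta=0$ has $m=0$, and carries no mass by part (i). By (\ref{nontrivial}), the orbits that are not at rest have positive measure. On them $m'=-2\gamma|A|^2$, so they converge to the rest point $\eta=0$. For $\gamma<2$ this point is a focus of the pendulum, and these orbits cross it with nonzero velocity.

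\section{The commutator estimate}

Define $U=N^{-1/2}\,i[H,F]=A^\dagger g[F,L]-Ag[F,L^\dagger]$. Since
\[
\|g[F,L]\|\le\max_n\sqrt{n+1}\,(F_{n+1}-F_n)\le\tfrac12,
\]
$U$ is bounded uniformly in $N$ and $\sigma$. Its commutators with $a$ and $a^\dagger$ are $O(N^{-1/2})$. Moreover, $\mathcal L^\dagger F=\sqrt N\,U$ and $\mathcal L^\dagger U=i[H,U]-\gamma U$.

By (\ref{jacobi}), the operators $[H,[H,F]]$ and $HF''H$ have the same off-diagonal entries. Comparing their diagonals gives
\[
-[H,[H,F]]+HF''H=\beta_n^2(F_{n+2}-F_n)-\beta_{n-1}^2(F_n-F_{n-2}).
\]
Inserting (\ref{jacobi}), we obtain
\begin{equation}
\begin{gathered}
i[H,U]=\sqrt N\left(D+h|F''|h\right)+\mathcal R,\\
\mathcal R=-\left(1-\eta+A^\dagger A+\frac1N\right)\frac{n(F_n-F_{n-2})}{\sqrt N}.
\end{gathered}\label{identity}
\end{equation}
The operator $\mathcal R$ is bounded uniformly in $\sigma$. For fixed $\sigma$, $n(F_n-F_{n-2})=\sqrt n+O(1)$. This proves Lemma \ref{comm}(i).

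For part (ii), put $\chi(M)=m_+^{-l}$ and $X=h^qUh^q$. Both commute with $M$, and
\[
\mathcal L^\dagger(\chi X)=\chi\,h^q\,i[H,U]\,h^q+\chi\,\mathcal D^\dagger X+2\gamma\left[\chi(M-1)-\chi(M)\right]a^\dagger Xa,
\]
where the last term is absent for $M=0$. Integrate against $w$, insert (\ref{identity}), and drop the nonnegative term containing $|F''|$. Then $\sqrt N\tav{\chi h^qDh^q}$ is at most the sum of the moduli of
\[
\int w'\av{\chi X}_\tau\dd\tau,\quad\tav{\chi h^q\mathcal Rh^q},\quad\tav{\chi\mathcal D^\dagger X},\quad2\gamma N\tav{[\chi(M-1)-\chi(M)]A^\dagger XA}.
\]

By (\ref{leibniz}), $\mathcal D^\dagger X$ has three kinds of terms. The first is $-\gamma(2q+1)X$. There are $q(2q-1)$ terms in which two factors $h$ are replaced by $S^\dagger$ and $S$. The remaining terms contain a commutator of $U$ with $a$ or $a^\dagger$, and vanish as $N\to\infty$.

Each surviving term has the form $X_1^\dagger UX_2$ or $X_1^\dagger\mathcal RX_2$, where each $X_i$ contains between $q-2$ and $q$ factors $h$, and the square root of the weight. Its expectation is at most $C\|X_1\|_\rho\|X_2\|_\rho$, uniformly in $\sigma$. The limits of these norms follow from (\ref{gauss}), since Lemma \ref{limit}(i) makes the negative powers of $m_+$ uniformly integrable. In the last term, $N[\chi(M-1)-\chi(M)]\to lm^{-l-1}$ and $|A|^2\le m$. Adding the terms and using $V\le m(1-m)$ gives (\ref{smooth}).

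\end{document}
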